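# Exact recovery with many communities: sharp thresholds and the power of vanilla SVD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp threshold for exact recovery in the symmetric stochastic block model with any number $k=O(n/\log^4 n)$ of communities. Above the Kesten–Stigum bound, this threshold is attained in polynomial time. For $k\le n^{1/2-\varepsilon}$ this matches the known low-degree lower bound, including the constant. Away from the information-theoretic threshold, the vanilla SVD algorithm alone recovers every vertex, all the way down to the Kesten–Stigum bound. We also answer Vu's question about vanilla SVD in the general hidden partition model. The rank-$k$ algorithm can fail under his separation condition, while thresholding the singular values succeeds under a weaker one.

## 1. Introduction

### 1.1 The symmetric model

Each of $n$ vertices receives an independent uniform label in $[k]$, which defines communities $V_1,\dots,V_k$. Pairs are joined independently, with probability $p$ inside a community and $q$ otherwise. *Exact recovery* means finding the partition from the adjacency matrix $A$ with probability $1-o(1)$ ("w.h.p."). All parameters may depend on $n$, subject to
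$$2\le k=O(n/\log^4 n),\qquad 0\le p,q\le 3/4,\qquad p\ne q .$$
We allow $p<q$, which includes planted colouring.

Put $s=n/k$, $p_+=\max(p,q)$, $p_-=\min(p,q)$, and
$$d=s\big(p(1-p)+(k-1)q(1-q)\big),\qquad \theta=\frac{s(p-q)}{\sqrt d},\qquad \mathcal I=\frac{s(p-q)^2}{p_+}.$$
The *Kesten–Stigum bound* is $\theta^2=1$. With $D$ the Kullback–Leibler divergence between Bernoulli laws, define
$$J=\min_{p_-\le t\le p_+}\Big\{\,sD(t\|p)+\big(sD(t\|q)-\log k\big)_+\Big\}.$$

Let $\Pi$ project onto $k$ orthonormal eigenvectors of $A$ whose eigenvalues are largest in absolute value. *Vanilla SVD* (Vu's "SVD I" [20]) maps vertex $u$ to $\rho(u)=\Pi Ae_u$. It joins points closer than a threshold and outputs the connected components. The threshold can be chosen to give $k$ components.

### 1.2 Previous results

**Thresholds.** Exact recovery has a sharp threshold that is attained efficiently for $k=2$ [2, 17], for fixed $k$ [4], and for $k=o(\log n)$ [5]. The minimax rates of Zhang and Zhou [21] give the information-theoretic threshold for $k=n^{o(1)}$. At $k\asymp\log n$, the standard semidefinite program no longer reaches that threshold [23].

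For general $k$, Chen and Xu [9] gave an efficient algorithm when $\theta^2\ge C$ and $\mathcal I\ge C\log n$. They located the information-theoretic threshold up to a constant factor. Finding the phase transitions beyond $k=o(\log n)$ is an open problem in Abbe's survey [1]; see also [6, Open Problem 9.2].

Chin, Mossel, Sohn and Wein [10] proved *partial* recovery above the Kesten–Stigum bound in sparse graphs with growing $k$. They also proved the following lower bound [10, Theorem 1.3]. If $k\le n^{1/2-\varepsilon}$, $\varepsilon q\le p\le1/2$ and $\theta^2\le1-\varepsilon$, then polynomials of degree $n^{c}$ have vanishing correlation with the event that two given vertices share a label.

**Vanilla SVD.** McSherry [16] and Vu [20] needed sample splitting, and Vu left the analysis of SVD I open. Abbe, Fan, Wang and Zhong [3] analysed a vanilla spectral algorithm for $k=2$. Mukherjee and Zhang [18] treated a centred variant for large $k$, under a condition requiring $\theta^2\gtrsim\log^{14}n$. Mao and Zhang [15] treated SVD I itself, requiring $\theta^2\gtrsim\log^{12}n$, and asked whether it works in the general model.

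### 1.3 New results

**Theorem 1 (sharp thresholds).** Fix $\varepsilon>0$.

- (a) If $J\le(1-\varepsilon)\log n$, every estimator finds the partition with probability $o(1)$.
- (b) If $J\ge(1+\varepsilon)\log n$, exact recovery is possible.
- (c) If $J\ge(1+\varepsilon)\log n$ and $\theta^2\ge1+\varepsilon$, exact recovery is possible in polynomial time.

The algorithms are given $k,p,q,\varepsilon$.

For example, suppose $p/q\to1$. A quadratic expansion of $D$ shows that the threshold $J=\log n$ is $k\theta^2=4\log(nk)$. Efficient exact recovery therefore holds above
$$\theta^2=\max\Big\{1,\ \frac{4\log(nk)}{k}\Big\},$$
and the two constraints cross at $k\sim4\log n$.

We do not prove hardness below the Kesten–Stigum bound. The evidence that (c) is optimal is the low-degree theorem of [10] quoted above. For $k\gg\sqrt n$, other algorithms can beat that bound [8, 10].

**Theorem 2 (vanilla SVD reaches Kesten–Stigum).** Suppose $\theta^2\ge1+\varepsilon$ and $\mathcal I/\log n\to\infty$. Then w.h.p., uniformly over $u\ne v$,
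$$\frac{\|\rho(u)-\rho(v)\|^2}{2s(p-q)^2(1+\theta^{-2})^2}=\begin{cases}\theta^{-2}+o(1)&\text{if }u,v\text{ are in the same community},\\ 1+o(1)&\text{otherwise.}\end{cases}$$
In particular, vanilla SVD achieves exact recovery, knowing only $k$.

If $k/\log n\to\infty$ and $p=O(q)$, the hypothesis on $\mathcal I$ follows from $\theta^2\ge1$. For instance, vanilla SVD finds a planted $k$-colouring with $k\gg\log n$ once the average degree exceeds $(1+\varepsilon)k^2$.

In the *general model* the partition is arbitrary. A pair $uv$ is an edge with probability $M_{uv}$, where the symmetric matrix $M$ is constant on each block $V_a\times V_b$. There are no loops. Let
$$S_{uv}=\operatorname{Var}A_{uv},\qquad \sigma^2=\max_{u,v} S_{uv},\qquad d_*=\max_u\sum_vS_{uv},\qquad s_{\min}=\min_a|V_a| .$$
Let $\Delta$ be the least distance between columns of $M$ from different communities. Assuming $s_{\min},\sigma^2n\ge C\log n$ and $k=o(\sqrt{n/\log n})$, Vu's sample-splitting algorithm works when
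$$\Delta\ge C\big(\sigma\sqrt{n/s_{\min}}+\sqrt{\log n}\big).\tag{V}$$

**Theorem 3 (the general model).**

(a) There are absolute constants $C_0,C$ with the following property. Let $\tau\ge C_0(\sqrt{d_*}+\log n)$, and let $\Pi_\tau$ project onto the eigenvectors of $A$ with eigenvalues of absolute value at least $\tau$. Then w.h.p.
$$\max_u\|\Pi_\tau Ae_u-Me_u\|\le C\big(\tau/\sqrt{s_{\min}}+\sigma\sqrt{\log n}\big).$$
If the $k$-th singular value of $M$ is at least $2\tau$, then also $\Pi_\tau=\Pi$ w.h.p.

(b) There is a model with $k=\operatorname{rank}M=2$ and $s_{\min},\sigma^2n\ge n^{1/10}$ that satisfies (V) with $C$ of order $n^{1/40}$, in which SVD I fails w.h.p. for every distance threshold.

Thus thresholded SVD succeeds when
$$\Delta\ge C\big((\sqrt{d_*}+\log n)/\sqrt{s_{\min}}+\sigma\sqrt{\log n}\big).$$
This is implied by (V) when $s_{\min}\ge\log n$. It needs no eigenvalue gap, balance assumption or bound on $k$.

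**Sources of ideas.** We study eigenvectors through powers of the noise, as in [11, 18], and use leave-one-out arguments, as in [3]. The outlier calculation is modelled on the finite-rank case [7]. Voting with withheld vertices follows [12, 17]. The formula for $J$ has the form of Gallager's random-coding exponent.

## 2. Tools

We write $\|\cdot\|$ for the Euclidean or operator norm, $X_v$ for row $v$ of $X$, and $\|X\|_{2,\infty}=\max_v\|X_v\|$. The indicator vector of $V_a$ is $\mathbf 1_a$. Estimates for random quantities hold w.h.p., uniformly over vertices and communities. Matrix errors are in operator norm unless stated otherwise.

Put $E=A-M$. Given the partition, its entries above the diagonal are independent and centred. Its diagonal is deterministic and bounded by $1$.

**Norm bound** [13, Remark 4.12]. Consider a symmetric matrix with independent centred entries bounded by $1$, whose variances sum to at most $d_*$ in each row. For fixed $\delta>0$, its norm is w.h.p. at most
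$$(2+\delta)\sqrt{d_*}+C_\delta\sqrt{\log n}.\tag{1}$$
The same bound therefore holds for $E$.

**Talagrand's inequalities** [14, Chapters 4 and 7]. Let $\xi_v\in[-1,1]$ be independent and centred, with variances at most $\sigma^2$. A convex $L$-Lipschitz function of $\xi$ deviates from its mean by more than $t$ with probability at most $Ce^{-ct^2/L^2}$.

For a fixed real or complex matrix $X$, put $g=\sum_v\xi_vX_v$, $\Gamma^2=\mathbb E\|g\|^2$ and $b=\|X\|_{2,\infty}$. The inequality for empirical processes gives
$$\Pr\big(\big|\|g\|-\mathbb E\|g\|\big|>t\big)\le C\exp\Big(-\frac t{Cb}\log\Big(1+\frac{tb}{\sigma^2\|X\|^2+b\Gamma}\Big)\Big).$$
Consequently, for fixed $\delta\in(0,1)$, with probability $1-O(n^{-10})$,
$$\big|\|g\|-\Gamma\big|\le C\|X\|\sqrt{\log n},\tag{2}$$
$$\big|\|g\|-\Gamma\big|\le C\big(\sigma\|X\|\sqrt{\log n}+\sqrt{b\Gamma\log n}+b\log n\big),\tag{3}$$
$$\|g\|\le C_\delta\big(\Gamma+\sigma\|X\|\sqrt{\log n}\big)+\delta b\log n.\tag{4}$$
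To obtain (4), take $t=\delta b\log n+L(\Gamma+\sigma\|X\|\sqrt{\log n})$ with $L$ large, and put $y=t/(b\log n)\ge\delta$. The exponent is at least $C^{-1}y\log(1+\delta L/y)\log n\ge C^{-1}\delta\log(1+L)\log n$.

**Resolvent identities.** For $|z|>\|E\|$ let $R=(z-E)^{-1}$. Let $R^{(u)}$ be the resolvent of the minor without row and column $u$, padded with zeros. It is independent of row $u$ of $E$. For any matrix $U$, put $X=RU$ and $X^{(u)}=R^{(u)}U$. Block inversion gives, for $v\ne u$,
$$X_u=R_{uu}\Big(U_u+\sum_{j\ne u}E_{uj}X^{(u)}_j\Big),\qquad X_v=X^{(u)}_v+(R^{(u)}Ee_u)_v\,X_u,\tag{5}$$
$$R_{uv}=R_{uu}\,(R^{(u)}Ee_u)_v,\qquad R_{uu}^{-1}=z-E_{uu}-e_u^\top ER^{(u)}Ee_u.\tag{6}$$

**Eigenvector expansion.** Suppose $AY=Y\Lambda$, where $Y$ has orthonormal columns and $\Lambda$ is diagonal with all $|\Lambda_{ii}|>\|E\|$. Suppose the range of $U$ contains that of $M$, and $\|U^\top U-I\|\le1/2$. Iterating $Y=MY\Lambda^{-1}+EY\Lambda^{-1}$ gives
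$$Y=\sum_{j\ge0}E^jUB\Lambda^{-j},\qquad\text{where } UB=Y-EY\Lambda^{-1}\text{ and }\|B\|\le3.\tag{7}$$

## 3. The general model

The following lemma bounds the rows of all powers of the noise at once, with no logarithmic loss per power.

**Lemma 4.** Fix $\eta\in(0,1)$. Let $U$ be a deterministic $n\times k$ matrix with $\|U\|\le2$. Let $\nu\ge0$ and $d_\nu=\max_u\sum_v(S_{uv}-\nu)_+$. Suppose $r\ge\eta\log n$ and $r\ge C_\eta\sqrt{d_\nu}$, with $C_\eta$ sufficiently large. Then w.h.p., if $\|E\|\le(1-\eta)r$, we have for all $j\ge0$
$$\|E^jU\|_{2,\infty}\le C_\eta r^j\Big(\|U\|_{2,\infty}+\frac{\sqrt{\nu k}+\sigma\sqrt{\log n}}r\Big).$$

*Proof.* Let $\omega$ denote the quantity in parentheses. Fix a complex $z$ with $|z|=r$, and let $x=\|X\|_{2,\infty}$ with $X=RU$.

If $\|E\|\le(1-\eta)r$, then $R$ and every $R^{(u)}$ have norm at most $1/(\eta r)$. Hence $\|X^{(u)}\|\le2/(\eta r)$. The second identity in (5) gives $\|X^{(u)}\|_{2,\infty}\le2x/\eta$.

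Condition on the minor and apply (4) to the sum in (5). Here
$$\Gamma^2\le\nu k\|X^{(u)}\|^2+d_\nu\|X^{(u)}\|_{2,\infty}^2 .$$
A union bound over $u$ gives
$$x\le\frac1{\eta r}\Big(\|U\|_{2,\infty}+\frac{2C_\delta(\sqrt{\nu k}+\sigma\sqrt{\log n})}{\eta r}+\big(C_\delta\sqrt{d_\nu}+\delta\log n\big)\frac{2x}\eta\Big).$$
Take $\delta=\eta^3/8$ and $C_\eta\ge8C_\delta/\eta^2$. The coefficient of $x$ on the right is then at most $1/2$, so $x=O_\eta(\omega/r)$.

This bound holds simultaneously at $n$ equally spaced points of the circle $|z|=r$. It extends to the whole circle, since $\|R(z)-R(z')\|\le|z-z'|/(\eta r)^2$ and $\|U\|\le\sqrt n\|U\|_{2,\infty}$. Finally, $E^jU=\frac1{2\pi i}\oint z^jR(z)U\,dz$. ∎

**Proof of Theorem 3(a).** By (1), $\|E\|\le\tau/4$. Let $U$ have columns $\mathbf 1_a/\sqrt{|V_a|}$, and write $\Pi_\tau=YY^\top$. Use (7) and Lemma 4 with $r=\tau/2$, $\eta=1/2$, $\nu=0$:
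$$\|\Pi_\tau Ee_u\|=\|e_u^\top EY\|\le3\sum_{j\ge0}\tau^{-j}\|E^{j+1}U\|_{2,\infty}\le C\big(\tau/\sqrt{s_{\min}}+\sigma\sqrt{\log n}\big).$$
For $u\in V_a$ we have $Me_u=M\mathbf 1_a/|V_a|$. So, as in [16, 20],
$$\|(I-\Pi_\tau)Me_u\|\le\|(I-\Pi_\tau)M\|/\sqrt{s_{\min}}\le(\tau+\|E\|)/\sqrt{s_{\min}}.$$
Adding the two bounds proves the estimate. The last assertion follows from Weyl's inequality and $\operatorname{rank}M\le k$. ∎

**Proof of Theorem 3(b).** Let $\mu=n^{1/4}$. The first community $T$ is a clique of size $\lceil\mu^{0.6}\rceil$. The second has no internal edges. Cross pairs have probability $\mu/(n-|T|)$. Then $\Delta\asymp\mu^{0.3}$ and $\sigma\sqrt{n/s_{\min}}\asymp\mu^{0.2}$, so the stated hypotheses hold.

Let $d_u$ count the neighbours of $u\in T$ outside $T$. The following hold w.h.p.

- No outside vertex has two neighbours, since $|T|^2\mu^2/n\to0$.
- Every $d_u$ equals $\mu+O(\sqrt{\mu\log n})$.
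- Each value is taken by $O(\mu^{0.1})$ of the $d_u$. Indeed they are independent, with point probabilities $O(\mu^{-1/2})$.

The matrix $A-\mathbf 1_T\mathbf 1_T^\top$ splits into stars. Its nonzero eigenvalues are the roots of the equations $\lambda^2+\lambda=d_u$. Thus $A$ has a top eigenvalue $\lambda_1\sim|T|$.

Let $(\lambda,y)$ be the other eigenpair used by SVD I, with $\|y\|=1$. By interlacing, $x=\lambda^2+\lambda$ lies between the two largest $d_u$. Eliminating the leaves gives $\|y_T\|^2=1/2+o(1)$ and
$$(x-d_u)y_u=\lambda\Sigma\quad(u\in T),\qquad\text{where }\Sigma=\sum_{v\in T}y_v.$$

If $\Sigma=0$, then $y_T$ has $O(\mu^{0.1})$ nonzero entries. One of them has absolute value at least $c\mu^{-0.05}$. Its sorted entries therefore have a gap of at least $c\mu^{-0.15}$.

If $\Sigma\ne0$, then $x$ lies strictly between the two largest $d_u$. The entry $y_{u^*}$ at the vertex of largest degree has the opposite sign to all other entries of $y_T$. Also $|\Sigma|=|x-d_{u^*}||y_{u^*}|/|\lambda|\le C\sqrt{\log n}\,|y_{u^*}|$. Hence
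$$\|y_T\|\le\|y_T\|_1\le2|y_{u^*}|+|\Sigma|\le C\sqrt{\log n}\,|y_{u^*}|,$$
and there is a gap of at least $c/\sqrt{\log n}$.

In both cases $\rho(T)$ splits into two sets at distance at least $c|\lambda|\mu^{-0.15}\asymp\mu^{0.35}$. On the other hand, $\sum_u\|\rho(u)\|^2=\lambda_1^2+\lambda^2$, so some $u\in T$ has $\|\rho(u)\|=O(\mu^{0.3})$. The second community contains isolated vertices, which map to $0$. Any threshold that connects $T$ therefore merges it with such vertices. ∎

## 4. The spectral projector down to Kesten–Stigum

We return to the symmetric model. We prove Theorem 2 together with the following proposition, which needs less of $\mathcal I$.

**Proposition 5.** Suppose $\theta^2\ge1+\varepsilon$ and $\mathcal I\ge c\log n$ for a constant $c>0$. Put $\alpha=1-\theta^{-2}$. Then w.h.p.:

- (i) $\max_u\Pi_{uu}=O(1/s)$.
- (ii) For each fixed $\delta>0$ and every $a$, only $o(s)$ coordinates of $\Pi\mathbf 1_a-\alpha\mathbf 1_a$ exceed $\delta$ in absolute value.

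### 4.1 Setup

By Chernoff's bound, $|V_a|=s(1+O(\log^{-3/2}n))$. So every row sum of $S$ is $(1+o(1))d$. Let $Z$ be the $n\times k$ membership matrix, with rows $z_u$. Put
$$U=Z/\sqrt s,\qquad w=k^{-1/2}(1,\dots,1)^\top\in\mathbb R^k,\qquad Q=I-ww^\top,\qquad\phi=Uw=\mathbf 1/\sqrt n .$$
Then $U^\top U=I+o(1)$ and
$$M/\sqrt d=\theta\,UQU^\top+\kappa\,\phi\phi^\top,\qquad\kappa=\frac{s(p+(k-1)q)}{\sqrt d}\ge\max(|\theta|,\sqrt d).\tag{8}$$
The signal strength $h=s|p-q|$ satisfies
$$h=|\theta|\sqrt d=\sqrt{sp_+\mathcal I}\ \ge\ \mathcal I.\tag{9}$$
By passing to subsequences, we may assume that either $|\theta|\to\infty$ or $\theta$ converges.

### 4.2 The case $|\theta|\to\infty$

By (1) and (9), $\|E\|=o(h)$. By (8), the $k$-th singular value of $M$ is at least $(1-o(1))h$. The Davis–Kahan theorem shows that $\Pi$ is within $o(1)$ of the projector onto the range of $Z$. This gives (ii).

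Apply Lemma 4 with $r=h/2$ and $\nu=0$. Since $\sigma\sqrt{\log n}/h\le\sqrt{\log n/(s\mathcal I)}$, it gives $\|E^jU\|_{2,\infty}\le Cr^j/\sqrt s$. Now (7) gives (i).

If $\mathcal I/\log n\to\infty$, Theorem 3(a) applies with $\tau=o(h)$. It gives $\|\rho(u)-Me_u\|=o(|p-q|\sqrt s)$, which proves Theorem 2 in this case.

### 4.3 The case of bounded $\theta$

By (9) and $d\le ksp_+$,
$$\sqrt d\gtrsim\mathcal I,\qquad k\ge d/(sp_+)\gtrsim\mathcal I,\qquad nq(1-q)=(1+o(1))d.\tag{10}$$
Let $W=E/\sqrt d$. By (1), $\|W\|\le2+o(1)$.

Form $A'$ from $A$ by resampling each within-community pair with edge probability $q$. Then $A'$ is a $G(n,q)$ graph *independent of the labels*. Put $W'=(A'-q\mathbf 1\mathbf 1^\top)/\sqrt d$. The row variances of $\sqrt d\,(W-W')$ sum to $O(sp_+)=o(d)$, so (1) gives
$$\|W-W'\|=o(1).$$

For $f$ continuous near $[-2,2]$, let $\langle f\rangle$ be its integral against the semicircle law.

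**Step 1: entries.** We claim that
$$\max_{u,v}\big|f(W)_{uv}-\langle f\rangle\mathbf 1_{u=v}\big|=o(1),\quad\text{and likewise for }W'.\tag{11}$$
The functions $(z-x)^{-1}$ with real $z\ge5$ span a dense subspace of $C[-3,3]$, so it suffices to treat these.

Let $R=(z-W)^{-1}$. By (2), every coordinate of $R^{(u)}We_u$ is $O(\sqrt{\log n/d})=o(1)$. By (5) and (6), $R_{uv}=o(1)$ and $R^{(u)}_{vv}=R_{vv}+o(1)$ for $v\ne u$. Apply (2) to $X=(R^{(u)}/d)^{1/2}$ and use (6) to get
$$R_{uu}^{-1}=z-d^{-1}\sum_vS_{uv}R_{vv}+o(1).$$
The number $m_z=\langle(z-x)^{-1}\rangle$ satisfies $m_z^{-1}=z-m_z$. Also $|m_zR_{uu}|\le1/4$. Subtracting the two equations gives
$$\max_u|R_{uu}-m_z|\le\tfrac13\max_v|R_{vv}-m_z|+o(1).$$
This proves (11) for $W$. The proof for $W'$ is identical.

**Step 2: compression to the community space.** We claim that
$$U^\top f(W)UQ=\langle f\rangle Q+o(1).\tag{12}$$
Let $K$ be the off-diagonal part of $f(W')$. By Step 1 and polynomial approximation,
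$$f(W)=\langle f\rangle I+K+o(1),\qquad\|K\|=O(1),\qquad\max_{u,v}|K_{uv}|=o(1).\tag{13}$$
Condition on $A'$. The matrix $\bar Z=ZQ$ has independent centred rows $\bar z_u$, of norm at most $1$ and covariance $Q/k$. It suffices to show $\mathbb E\|Z^\top K\bar Z\|=o(s)$.

Write $Z=\bar Z+k^{-1/2}\mathbf 1w^\top$. The second term contributes $k^{-1/2}\|\bar Z^\top K\mathbf 1\|$, whose second moment is at most $\|K\mathbf 1\|^2/k=O(s)$.

For the first term, let $T$ be a uniformly random vertex set. Since $K$ has zero diagonal,
$$\bar Z^\top K\bar Z=4\,\mathbb E_T\,\bar Z_T^\top G,\qquad G=K_{T,T^c}\bar Z_{T^c}.$$
Given $T$ and $G$, the matrix $\bar Z_T^\top G$ is a sum of independent centred matrices of norm at most $\|G\|$. Its two matrix variances are at most $\|G\|^2$ and $\|G\|_F^2/k\le\|G\|^2$. The matrix Bernstein inequality [19] bounds its expected norm by $C\|G\|\log n$. Finally, $\mathbb E\|G\|\le C\,\mathbb E\|Z\|=O(\sqrt s)$, and $\sqrt s\log n=o(s)$. This proves (12).

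**Step 3: the outlying eigenvectors.** From now on put
$$\lambda=\theta+\theta^{-1},\qquad\gamma=\sqrt{\theta^2-1},\qquad R=(\lambda-W)^{-1},\qquad\Phi=\gamma RUQ.$$
Since $\lambda$ converges to a point outside $[-2,2]$, Steps 1 and 2 apply to $R$ and $R^2$. The corresponding semicircle integrals are $1/\theta$ and $1/\gamma^2$. Hence
$$\Phi^\top\Phi=Q+o(1),\qquad U^\top\Phi=(\gamma/\theta)Q+o(1),\qquad\phi^\top\Phi=o(1).\tag{14}$$
Write $H=A/\sqrt d=H_0+\kappa\phi\phi^\top$, where $H_0=W+\theta UQU^\top$. By (14),
$$(H_0-\lambda)\Phi=-\gamma UQ+\theta UQU^\top\Phi=o(1).$$

Since $\|H_0\|=O(1)$ and $\kappa\to\infty$, the top eigenpair of $H$ satisfies $\lambda_1=\kappa+O(1)$ and $y_1=\phi+O(1/\kappa)$. Let $P=I-y_1y_1^\top$. Then $P\Phi=\Phi+o(1)$ and $\kappa\|P\phi\|^2=o(1)$. As $P$ commutes with $H$,
$$(H-\lambda)P\Phi=P(H_0-\lambda)P\Phi+\kappa(P\phi)(P\phi)^\top\Phi=o(1).$$
So $H$ has at least $k-1$ eigenvalues equal to $\lambda+o(1)$. Since $H-W$ has rank at most $k$, at most $k$ eigenvalues of $H$ exceed $\|W\|$ in absolute value. Therefore
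$$\Pi=y_1y_1^\top+YY^\top,\qquad HY=Y\Lambda,\qquad\Lambda=\lambda I+o(1),$$
where $Y$ has $k-1$ orthonormal columns.

The remaining eigenvalues are bounded away from $\lambda$. Thus $\Phi=Y\Omega+o(1)$, where $\Omega=Y^\top\Phi=\Omega Q$. By (14), $\Omega^\top\Omega=Q+o(1)$, and hence $\Omega\Omega^\top=I+o(1)$. We conclude that
$$Y=\Phi\Omega^\top+o(1),\qquad\Pi=\phi\phi^\top+\Phi\Phi^\top+o(1).\tag{15}$$

**Step 4: proof of Proposition 5.** Fix $r_0$ with $2<r_0<\lim|\lambda|$. Apply Lemma 4 with $r=r_0\sqrt d$, $\nu=q(1-q)$ and a small constant $\eta$. By (10),
$$d_\nu=O(sp_+)=o(d),\qquad \nu k+\sigma^2\log n=O(d/s).$$
Thus
$$\|W^jZ\|_{2,\infty}\le Cr_0^j\qquad(j\ge0).\tag{16}$$
Together with (7), this proves (i).

For (ii), use (13) with $f(W)=R$, together with (14) and (15). Note that $\|\phi\phi^\top\mathbf 1_a\|$ and $\|\mathbf 1/k\|$ are $O(\sqrt{s/k})=o(\sqrt s)$. Up to vectors of norm $o(\sqrt s)$,
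$$\Pi\mathbf 1_a=\frac{\gamma^2}\theta R\bar Ze_a=\alpha\mathbf 1_a+\chi_a,\qquad\chi_a:=\frac{\gamma^2}\theta K(\mathbf 1_a-\mathbf 1/k).$$
Given $A'$, each coordinate of $\chi_a$ is a sum of independent centred terms of size $o(1)$, with total variance $O(1/k)$. Hence $\mathbb E\|\chi_a\|_4^4=O(n/k^2)+o(n/k)=o(s)$.

The distance from $\chi_a$ to the cube $[-\delta/2,\delta/2]^n$ is at most $(2/\delta)\|\chi_a\|_4^2$, so its mean is $o(\sqrt s)$. This distance is a convex $O(1)$-Lipschitz function of the independent coordinates of $\mathbf 1_a$. It is therefore $o(\sqrt s)+O(\sqrt{\log n})=o(\sqrt s)$ for all $a$ simultaneously. This proves (ii). ∎

**Step 5: inner products of rows.** Now assume $\mathcal I/\log n\to\infty$. Let $x_u$ and $x_v^{(u)}$ denote the rows of $RZ$ and $R^{(u)}Z$. By (16) and the Neumann series, $\|x_u\|=O(1)$. By (5), (6) and (11), for $v\neq u$,
$$x_u=(\theta^{-1}+o(1))(z_u+g_u),\qquad g_u=\sum_{j\ne u}W_{uj}x^{(u)}_j,\qquad x_v^{(u)}=x_v+o(1).$$

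Condition on the labels and on the minor without $u$. Apply (3) to $X=R^{(u)}Z/\sqrt d$. Here $\Gamma=O(1)$, and by (10),
$$\sigma\|X\|\sqrt{\log n}=O\big(\sqrt{sp_+\log n/d}\big)=o(1),\qquad b\log n=O(\log n/\sqrt d)=o(1).$$
Therefore
$$\|g_u\|^2=d^{-1}\sum_vS_{uv}\|x_v\|^2+o(1).$$

Next apply (3) to the single column $Xy$, where $y$ is any of $e_1,\dots,e_k$, $w$, or $x_v^{(u)}$. These vectors are bounded and independent of row $u$. Now $\Gamma\le\sigma\|Xy\|=o(1)$, so $\langle g_u,y\rangle=o(1)$ for all of them.

It follows that $\langle x_u,w\rangle=o(1)$ and $\langle x_u,e_a\rangle=\theta^{-1}\mathbf 1_{u\in V_a}+o(1)$. For $u\ne v$,
$$\langle x_u,x_v\rangle=\theta^{-1}\langle z_u,x_v\rangle+o(1)=\theta^{-2}\langle z_u,z_v\rangle+o(1).\tag{17}$$
Also
$$\|x_u\|^2=\theta^{-2}\Big(1+d^{-1}\sum_vS_{uv}\|x_v\|^2\Big)+o(1).$$
Since $\theta^2\ge1+\varepsilon$, this system is a contraction in the maximum norm. Its solution is
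$$\|x_u\|^2=(\theta^2-1)^{-1}+o(1).\tag{18}$$

**Step 6: proof of Theorem 2.** Apply (7) to $H$ and $Y$. By (15),
$$UB=\lambda^{-1}(\lambda-W)Y+o(1)=(\gamma/\lambda)U\Omega^\top+o(1),$$
so $B=(\gamma/\lambda)\Omega^\top+o(1)$. By (16), the series (7) converges geometrically in $\|\cdot\|_{2,\infty}$. We may therefore replace $B$ and $\Lambda$ by their approximations term by term:
$$\big\|\sqrt s\,Y-\gamma RZ\Omega^\top\big\|_{2,\infty}=o(1).$$
Hence $s(YY^\top)_{uv}=\gamma^2\langle x_u,Qx_v\rangle+o(1)=\gamma^2\langle x_u,x_v\rangle+o(1)$. By (17) and (18), for $u\ne v$,
$$s\|Y_u-Y_v\|^2=2-2(1-\theta^{-2})\langle z_u,z_v\rangle+o(1).\tag{19}$$

It remains to show that $y_1$ does not affect the distances. We have
$$\lambda_1y_1=Wy_1+\theta UQU^\top y_1+\kappa(\phi^\top y_1)\phi .$$
The last term is constant across vertices. The middle term has coordinates $o(s^{-1/2})$, since $QU^\top y_1=o(1)$.

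For the first term, apply (7) to $y_1$. The coefficient is $B=w+o(1)$, and $\lambda_1\to\infty$. By (16), Bernstein's inequality and (10),
$$\sqrt s\,(Wy_1)_u=k^{-1/2}\sum_vW_{uv}+o(1)=O\big(\sqrt{\log n/k}\big)+o(1)=o(1).$$
Consequently
$$\|\rho(u)-\rho(v)\|^2=d\lambda^2\|Y_u-Y_v\|^2+o(d/s).$$
Since $d\lambda^2/s=s(p-q)^2(1+\theta^{-2})^2$, Theorem 2 follows from (19). ∎

## 5. Proof of Theorem 1(b) and (c)

### 5.1 Stability of the exponent

For $0<x\le p_+$,
$$|\partial_xD(x\|p_+)|\le\log\frac{p_+}x+4(p_+-x)\le\frac{5(p_+-x)}{\sqrt{p_+x}}.\tag{20}$$
If $x=p_-+y|p-q|$ with $y\in[0,1]$, then $x\ge yp_+$. Integrating, $sD(\cdot\|p_+)$ changes by at most $10\sqrt\eta\,\mathcal I$ over any subinterval of $[p_-,p_+]$ of length $\eta|p-q|$. Also $D(t\|r)\ge(t-r)^2/(2p_+)$ for $t,r\le p_+$. These two facts give
$$\mathcal I/4-\log k\le J\le10\,\mathcal I.\tag{21}$$

Assume $J\ge(1+\varepsilon)\log n$. Then $\frac1{10}\log n\le\mathcal I\le8J$. Fix a small constant $\eta=\eta(\varepsilon)$ with $1/\eta$ an integer. Whenever $t,t'\in[p_-,p_+]$, $|t-t'|\le\eta|p-q|$ and $\ell\ge(1-\eta)s$, we have
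$$\begin{aligned}\ell D(t\|p)+\big(\ell D(t'\|q)-\log k\big)_+&\ge(1-\eta)(J-10\sqrt\eta\,\mathcal I)-\eta\log k\\&\ge(1+\varepsilon/2)\log n.\end{aligned}\tag{22}$$
For the first inequality, move whichever of $t,t'$ is paired with $p_+$ to the other point.

### 5.2 The algorithm

Split the vertices, independently of the graph, into $4/\eta$ nearly equal parts. Run one round for each pair of parts.

In a round, the two chosen parts are the *test vertices* and a third part forms the *seeds*. The other $n'$ vertices induce a block model $G'$, with communities $V'_a$. Let $m=\lfloor(1-1/\log n)\,n'/k\rfloor$. W.h.p., $(1-\eta)s\le m\le|V_a'|\le m+o(s)$ for all $a$.

1. **Candidates.** For (b), take all $m$-subsets of $G'$. For (c), let $\Pi'$ be the rank-$k$ projector of $G'$. Each seed $u$, with adjacency vector $a_u$ into $G'$, supplies one candidate: the $m$ largest coordinates of $\Pi'(a_u-q\mathbf 1)/(p-q)$.
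2. **Selection.** Scan the candidates $N$ in decreasing order of
$$\psi(N)=\frac{\mathbf 1_N^\top A\mathbf 1_N-qm^2}{(p-q)m^2}.$$
Accept $N$ if it meets each previously accepted set in at most $m/2$ vertices. Stop after accepting $k$ sets $\hat V_1,\dots,\hat V_k$.
3. **Voting.** Give each test vertex $u$ an index $b$ maximizing $e(u,\hat V_b)/(p-q)$, where $e(\cdot,\cdot)$ counts edges.

Every two vertices are test vertices together in some round, and the number of rounds is constant. So it suffices to show that one round partitions its test vertices correctly w.h.p. Call an $m$-set *close to* $V_a'$ if their symmetric difference has size $o(s)$.

### 5.3 Each community has a close candidate with score $1-o(1)$

Split $E=E_{\rm in}+E_{\rm out}$ into its within-community and cross-community parts. By (1) and (9), $\|E_{\rm in}\|=O(\sqrt{sp_+}+\sqrt{\log n})=o(h)$. Put $\beta(N)=\sum_a|N\cap V'_a|^2/m^2$. Uniformly over $m$-sets $N$,
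$$\psi(N)=\beta(N)+\frac{\mathbf 1_N^\top E_{\rm out}\mathbf 1_N}{(p-q)m^2}+o(1).\tag{23}$$
For (b), any $m$-subset of $V'_a$ is the required candidate.

For (c), Proposition 5 applies to $G'$, since its parameter $\theta'$ satisfies $\theta'^2\ge(1-\eta)\theta^2$. Condition on the labels and on $G'$. For a seed $u\in V_a$,
$$\Pi'(a_u-q\mathbf 1)/(p-q)=\Pi'\mathbf 1_{V'_a}+\zeta,\qquad\zeta=\Pi'(a_u-\mathbb Ea_u)/(p-q).$$
By Proposition 5(i), each $\zeta_v$ is a sum of independent centred terms bounded by $O(1/h)$, with variance $O(1/\mathcal I)$. Moreover,
$$\sum_v\operatorname{Var}\zeta_v=\sum_j\frac{S_{uj}\Pi'_{jj}}{(p-q)^2}=O(s/\theta^2).$$
Hence $\mathbb E\|\zeta\|_4^4=O(s/\mathcal I)=o(s)$.

With conditional probability at least $1/2$, $\|\zeta\|_4^4$ is at most twice its mean. In that event, Proposition 5(ii) shows that the candidate of $u$ is close to $V'_a$. These events are independent across seeds, and each community has $\Omega(s)$ seeds. Thus w.h.p. every community has a close candidate.

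Finally, $\|E_{\rm out}\|=O(h)$ because $\theta^2\ge1$, and $E_{\rm out}$ vanishes on $V_a\times V_a$. So the middle term of (23) is $o(1)$ for every close candidate, and its score is $1-o(1)$.

### 5.4 Every set with score at least $1-o(1)$ is close to a community

Fix $\delta>0$. Consider an $m$-set $N$ with $j:=m-\max_a|N\cap V'_a|\ge\delta m$. Then $\beta(N)\le1-j/m$, so $N$ contains at least $jm/2$ cross-community pairs. Let $t_N$ be their edge density.

Put $t'=q+(1-\eta)(p-q)$. By (22) with $t=p$,
$$mD(t'\|q)\ge\log k+(1+\varepsilon/2)\log n\ge2\log k+(\varepsilon/2)\log n .$$
Chernoff's bound gives
$$\Pr\Big(\frac{t_N-q}{p-q}\ge1-\eta\Big)\le\big(kn^{\varepsilon/4}\big)^{-j}.$$
For a given $j$, there are at most $k4^s\binom nj\le k(C_\delta k)^j$ such sets. Summing over $j\ge\delta m$ shows that w.h.p. none of these events occurs. By (23), every such set then has
$$\psi(N)\le\beta(N)+(1-\beta(N))(1-\eta)+o(1)\le1-\delta\eta+o(1).$$
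Since $\delta$ was arbitrary, the claim follows.

Consider the selection step up to the last of the $k$ candidates found in §5.3. Every candidate scanned is close to a community. Two such candidates overlap in more than $m/2$ vertices exactly when they are close to the same community. So, after relabelling, $\hat V_b$ is close to $V_b'$ for every $b$.

### 5.5 Voting makes no errors

Condition on the labels and on all edges not incident to test vertices. This fixes the sets $\hat V_b$. Choose sets $C_b\subseteq\hat V_b\cap V'_b$ of a common size $\ell=m-o(s)\ge(1-\eta)s$. For a test vertex $u\in V_a$, the variables
$$T_b=\frac{e(u,C_b)/\ell-q}{p-q}$$
are independent, with mean $1$ for $b=a$ and mean $0$ otherwise.

The remainder $\sum_{v\in\hat V_b\setminus C_b}(A_{uv}-q)$ has mean $o(h)$. By (4), it deviates from its mean by at most $o(\sqrt{sp_+\log n})+\delta\log n$, for any fixed $\delta>0$. By (9), all these remainders are w.h.p. at most $\eta\ell|p-q|/4$ in absolute value. An error at $u$ then forces
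$$\max_{b\ne a}T_b\ge T_a-\eta/2 .$$

Clip each $T_b$ to $[0,1]$, which preserves this inequality. Round the clipped $T_a$ up to a multiple $y$ of $\eta/2$, and put $y'=(y-\eta)_+$. For the clipped variables, $T_a\le y$ and $\max_{b\ne a}T_b\ge y'$.

For a fixed $y$, let $t=q+y(p-q)$ and $t'=q+y'(p-q)$. By independence, Chernoff's bound and (22), the probability of these two inequalities is at most
$$e^{-\ell D(t\|p)}\min\big\{1,\,ke^{-\ell D(t'\|q)}\big\}\le n^{-1-\varepsilon/2}.$$
A union bound over the $O(1)$ values of $y$ and the test vertices completes the proof. ∎

## 6. Proof of Theorem 1(a)

Assume $J\le(1-\varepsilon)\log n$. By (21), $\mathcal I=O(\log n)$.

Let $F$ consist of the first $\lceil n/\log^2n\rceil$ vertices, and condition on the labels. W.h.p. we can choose sets $C_a\subseteq V_a\setminus F$ of a common size $\ell\le s$, with $|V_a\setminus C_a|=O(s\log^{-3/2}n)$.

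Call $u\in F\cap V_a$ *ambiguous* if, for some $b\ne a$,
$$(p-q)\big(e(u,C_b)-e(u,C_a)\big)\ge0 .$$
These events are independent across $u\in F$.

**There are many ambiguous vertices.** Let $t$ attain the minimum defining $J$, and put $j=\lfloor\ell t\rfloor$. Both $sD(t\|p)$ and $sD(t\|q)$ are $O(\log n)$. We claim that
$$\begin{aligned}\Pr\big(\mathrm{Bin}(\ell,p_+)\le j\big)&\ge n^{-o(1)}e^{-sD(t\|p_+)},\\ \Pr\big(\mathrm{Bin}(\ell,p_-)\ge j\big)&\ge n^{-o(1)}e^{-sD(t\|p_-)}.\end{aligned}\tag{24}$$
We use the Zubkov–Serov inequality [22]. For $0<r<1$, it bounds both $\Pr(\mathrm{Bin}(\ell,r)\le j)$ and $\Pr(\mathrm{Bin}(\ell,r)\ge j)$ from below by the standard Gaussian tail at $\sqrt{2\ell D(j/\ell\,\|\,r)}$. It remains to control the rounding of $\ell t$ to $j$.

For $p_-$ there is no loss. Either $j\le\ell p_-$ and the probability is at least $1/2$, or $D(j/\ell\,\|\,p_-)\le D(t\|p_-)$.

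For $p_+$, (20) shows that rounding increases the exponent by at most
$$5\ell\int_{j/\ell}^t\sqrt{p_+/x}\,dx\le10\sqrt{\ell p_+}.$$
This is $o(\log n)$ if $\ell p_+\le\log^{3/2}n$. Otherwise $\mathcal I=O(\log n)$ forces $p_-/p_+\to1$. Then $j/\ell\ge p_+/2$, and the increase is $O(1)$. This proves (24).

For $p>q$, the vertex $u$ is ambiguous if $e(u,C_a)\le j\le e(u,C_b)$ for some $b\ne a$. For $p<q$, reverse the inequalities. The $k$ counts are independent, so in both cases
$$\Pr(u\text{ is ambiguous})\ge n^{-o(1)}e^{-sD(t\|p)}\min\big\{1,ke^{-sD(t\|q)}\big\}=n^{-o(1)}e^{-J}\ge n^{-1+\varepsilon-o(1)}.$$
Hence, for every fixed $L$, there are w.h.p. at least $L$ ambiguous vertices.

**Each gives a competing partition.** Take the first $L$ ambiguous vertices, each with its first witnessing index $b$. Moving one such vertex $u$ from $V_a$ to $V_b$ gives a different partition with the same prior probability. Its likelihood ratio against the true partition has two factors.

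The pairs between $u$ and $C_a\cup C_b$ contribute
$$\Big(\frac{p(1-q)}{q(1-p)}\Big)^{e(u,C_b)-e(u,C_a)}\ge1 .$$
If $p_-=0$, both counts are zero and this factor equals $1$.

The other factor involves $O(s\log^{-3/2}n)$ pairs, none of which was examined in choosing $u$ and $b$. The two product laws on these pairs have squared Hellinger distance $O(\mathcal I\log^{-3/2}n)=o(1)$. So this factor tends to $1$ in probability.

Thus w.h.p. there are $L$ other partitions, each with at least half the posterior probability of the true one. The true partition then has posterior probability at most $2/L$. For any estimator, the probability of being correct with an output whose posterior probability is at most $2/L$ is itself at most $2/L$. So every estimator succeeds with probability at most $2/L+o(1)$. Since $L$ is arbitrary, (a) follows. ∎
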